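# Quantum-inspired Sampling of State-Resolved Vibronic Spectra at a Cost Set by Duschinsky Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian boson samplers return individual vibrational occupation patterns, so their validation needs classical reference data with the same resolution. Fock-space prescreening supplies such data with bounded error, but its cost grows combinatorially with the number of simultaneously excited modes. A classical method without this growth is derived here. Let $F$ be the fidelity between the Gaussian state of a vibronic transition and its counterpart without Duschinsky mixing. For $N$ modes, any fixed Herzberg–Teller order and arbitrary temperatures, the method assigns intensities to all lines with an expected summed error $O(\varepsilon)$. It also samples lines within total variation distance $\varepsilon$. The expected cost per line or sample is $F^{-O(1)}\varepsilon^{-2}$ times a polynomial in $N$, the vibrational occupations and $\ln(1/\varepsilon)$. The fidelity is a ratio of two determinants and depends neither on the displacements nor on the final-state frequencies. As a special case, lossless Gaussian boson sampling with $O(\log N)$ squeezed photons can be simulated in polynomial time, for every interferometer and with arbitrary displacements of polynomial energy. An explicit family of transitions is treated in polynomial time although it requires exponentially long line lists and superpolynomial matrix product bond dimensions.

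## I. Introduction

Vibronic spectroscopy is a standard application benchmark for Gaussian boson sampling (GBS) [1,2]. In the harmonic approximation, a molecular transition defines a Gaussian state. Each photon-number pattern of that state corresponds to one line, and its probability is the Franck–Condon factor. Testing a device at this resolution requires reference intensities for the patterns that it produces, and preferably reference samples.

Time-independent methods restrict the Fock space to lines with few excited modes [3,4]. Kreuz *et al.* [5] recently extended the rigorous prescreening conditions of Ref. [4] to complex Gaussian unitaries. Together with the auxiliary functions of Jnane *et al.* [6], this covers quadratic Herzberg–Teller (HT) terms at finite temperature. For coronene at 100 K, they recovered about 85% of the intensity with $M=5$ simultaneously excited modes. Their coupling sum rule runs over $\binom{n}{M}$ subsets of the $n$ effective modes, and the required $M$ grows with displacement, frequency change and temperature. The auxiliary functions also introduce a finite-difference bias. Other selection rules are available [7], but every explicit list fails once the intensity is spread over too many lines.

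Several classical methods avoid such lists.

- Fourier and Monte Carlo algorithms give energy-grouped intensities, and single lines to inverse-polynomial additive error [8,9]. This resolves distributions that are concentrated on polynomially many lines.
- Exact samplers have a cost exponential in the number of excited modes of the outcome [10,11].
- Approximations for displaced GBS exploit displacements that dominate the squeezing [12,13]. Recent algorithms for noisy sampling exploit photon loss [14,15].
- Matrix product states (MPS) [16,17] are closest in scope to the present work, because local operations do not affect their bond dimension. For evenly spread squeezing, Oh *et al.* [16] obtain polynomial bond dimension when the mean number $\nu$ of squeezed photons decays as a power of the system size. They note that already at constant $\nu$ the error may not be efficiently reducible.

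A quasi-polynomial algorithm is also known for shallow qubit circuits with a large product-state overlap [18].

Here we obtain a cost polynomial in the system size, the inverse error and the inverse fidelity $1/F$ with a product reference. The natural reference is the parallel-mode approximation, or a block-diagonal Duschinsky matrix as used by Dierksen and Grimme [19]. The reference is corrected to arbitrary accuracy. Displacements, frequency changes and thermal occupation are absorbed into it exactly, and HT terms are included without finite differences. For GBS, the polynomial regime extends to $\nu=O(\log N)$, where we prove that MPS can require superpolynomial size.

The construction borrows color coding [20], the approximation of a state by an average of random vectors [21], and the block-by-block sampling of Refs. [10,11,22]. Random colorings were recently applied to lossy boson sampling as well [15]. The new ingredient is a random expansion of a pure Gaussian state whose variance and evaluation cost are both polynomial in $1/F$.

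Section II introduces the states and their decomposition. Section III gives the main result and its working equations, and Sec. IV the sampler. Section V applies them, and Sec. VI concludes. The longer derivations are in the appendices. All results are analytical.

## II. Theory

### A. Vibronic states and block references

Let the normal coordinates of the two electronic states obey $Q'=\mathbf SQ+\Delta$ with orthogonal $\mathbf S$. The frequencies are $\omega_i$ and $\omega_i'$, and $\hat U_{\rm Dok}$ is the corresponding Doktorov operator. The initial thermal state is purified by two-mode squeezing each mode with an ancilla [2], which gives a state $|0_T\rangle$ of $n=2N$ modes. At 0 K the ancillas are dropped and $n=N$.

For dipole components $\hat\mu_\rho$ of degree at most $d$ in $Q$, define

$$
|G\rangle=\hat U_{\rm Dok}|0_T\rangle,\qquad
|\Psi_\rho\rangle=\mathcal N_\rho^{-1/2}\,\hat U_{\rm Dok}\hat\mu_\rho|0_T\rangle,\qquad
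P(v)=\sum_{\rho=x,y,z}\frac{\mathcal N_\rho}{\mathcal N}\,|\langle v|\Psi_\rho\rangle|^2 . \tag{1}
$$

Here $\mathcal N_\rho$ normalizes $\Psi_\rho$, $\mathcal N=\sum_\rho\mathcal N_\rho$, and vanishing components are omitted. The pattern $v$ lists the final quantum numbers on the physical modes and the initial ones on the ancillas. Thus $P$ is the state-resolved distribution studied in Ref. [5].

Each $\Psi_\rho$ results from applying to $G$ a polynomial of degree at most $d$ in the ladder operators. Since $P$ is a mixture, it suffices to treat one such state $\Psi$.

Partition the $n$ modes into blocks $j$ of at most $b$ modes. A *block reference* is a state $|G_0\rangle=\hat V|0\rangle$ with the same first moments as $G$, where $\hat V=\bigotimes_j\hat V_j$ is a product of Gaussian unitaries on the blocks. We write

$$
F=|\langle G_0|G\rangle|^2=e^{-\Lambda}. \tag{2}
$$

The parallel-mode reference sets $\mathbf S=\mathbf 1$ in $G$. It has $b=1$ at 0 K and $b=2$ otherwise.

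Throughout, $b$ and $d$ are fixed. The symbol $C$ and the constants in $O(\cdot)$ depend only on them. We count arithmetic operations, with elementary functions and standard random variates at unit cost and matrix decompositions at cost $O(n^3)$.

### B. Gaussian operator decomposition

We use the Bargmann representation, in which $\hat a_i^\dagger=z_i$, $\hat a_i=\partial_i$, and the monomials $z^u/\sqrt{u!}$ are orthonormal. Then $\|f\|^2=\langle|f(z)|^2\rangle$, where $\langle\cdot\rangle$ is the average with density $\pi^{-n}e^{-|z|^2}$. Let $\|f\|_s=\|f(\sqrt s\,z)\|$.

The state $\hat V^\dagger|G\rangle$ is centered. Up to a phase, it therefore equals $\hat R(\mathbf U)\hat S(r)|0\rangle$, with a mode rotation $\hat R(\mathbf U)$ and one-mode squeezing parameters $r_i\ge0$. Hence

$$
\Lambda=\sum_i\ln\cosh r_i,\qquad t_i=\tanh r_i,\qquad t_i^2\le t_ir_i\le 2\ln\cosh r_i . \tag{3}
$$

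The last inequality follows by comparing $\sum_l t^{2l}/(2l-1)$ with $\sum_l t^{2l}/l$.

Call a squeezer *weak* if $t_i\le 1/(14b)$ and *strong* otherwise, and split $\Lambda=\Lambda_{\rm w}+\Lambda_{\rm s}$ accordingly. Put $\mathbf B=\mathbf U\,\mathrm{diag}(t^{\rm w})\mathbf U^\intercal$, where $t^{\rm w}$ retains only the weak entries. Equation (3) gives

$$
\|\mathbf B\|\le\frac1{14b},\qquad \|\mathbf B\|_{\rm F}^2\le2\Lambda_{\rm w},\qquad R:=\sum_{\rm strong}r_i\le28b\Lambda_{\rm s}. \tag{4}
$$

Each strong squeezer is written as a Gaussian superposition of coherent states [23]. Appendix A shows that

$$
\hat V^\dagger\Psi=\mathcal A\;\mathbb E_\zeta\,\hat D(\mathbf U\zeta)\big[p_\zeta(z)\,e^{z^\intercal\mathbf Bz/2}\big],\qquad
\mathcal A^2\le e^R,\qquad \mathbb E\|p_\zeta\|^2\le C(1+\Lambda)^{2d}. \tag{5}
$$

Here $\zeta$ is a real Gaussian vector and $p_\zeta$ is an explicit polynomial of degree at most $d$. The displacement operator $\hat D$ factorizes over the blocks, so only the weakly squeezed exponential remains to be expanded.

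## III. Rigorous Error and Cost Bounds

**Main result.** *Let $G$ be any pure Gaussian state of $n$ modes, with real or complex parameters, and let a block reference with fidelity $F$ be given. Let $\Psi$ be the normalized image of $G$ under a polynomial of degree at most $d$ in the ladder operators. Let $0<\varepsilon\le1$.*

*(a) There is a random vector $\tilde\Psi$ with $\mathbb E\|\tilde\Psi-\Psi\|^2\le\varepsilon^2$. Constructing it, and evaluating $\langle\phi|\tilde\Psi\rangle$ exactly for any block-product state $\phi$, takes an expected number*

$$
O\big(n^{d+4}F^{-30b}\varepsilon^{-2}\big) \tag{6}
$$

*of operations, apart from one-block integrals. For a Fock state with quantum numbers at most $v_{\max}$, including these integrals multiplies the bound by at most $(v_{\max}+1)^b$.*

*(b) Let $\bar v$ be the largest mean occupation of a mode in $G$, and put*

$$
v_{\max}=\big\lceil12(\bar v+1)\ln[20(n+1)^{d+1}/\varepsilon]\big\rceil . \tag{7}
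$$

*The distribution $|\langle v|\Psi\rangle|^2$ can be sampled within total variation distance $\varepsilon$ using an expected number*

$$
O\big(n^{d+5}(v_{\max}+1)^bF^{-30b}\varepsilon^{-2}+n^{2d+2}\big) \tag{8}
$$

*of operations.*

Insert the vectors $\tilde\Psi_\rho$ into Eq. (1) and call the result $\tilde P$. The Cauchy–Schwarz inequality gives

$$
\mathbb E\sum_v|\tilde P(v)-P(v)|\le2\varepsilon+\varepsilon^2 . \tag{9}
$$

This is the summed error that prescreening controls through the omitted intensity. It also yields relative accuracy: the lines with $|\tilde P/P-1|>\delta$ carry an expected intensity of at most $3\varepsilon/\delta$. This holds even when every line is exponentially weak.

### A. Random expansion

Assign the terms of the exponent to blocks:

$$
\tfrac12z^\intercal\mathbf Bz=\sum_jy_j,\qquad y_j=\sum_{i\in j}z_i\ell_i,\qquad \ell_i=\tfrac12(\mathbf Bz)_i .
$$

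Separating even and odd powers gives

$$
e^{z^\intercal\mathbf Bz/2}=\sum_h\prod_j\frac{y_j^{2h_j}}{(2h_j)!}\Big(1+\frac{y_j}{2h_j+1}\Big), \tag{10}
$$

where $h$ has one nonnegative integer entry per block. The even powers have a small total weight and will be sampled. The remaining single factors are too numerous for that and will be summed by color coding.

Define

$$
\lambda_j=\sum_{i\in j}|(\mathbf Bz)_i|^2,\qquad W(h)=\Big\langle\prod_j\frac{\lambda_j^{h_j}}{h_j!}\Big\rangle,\qquad
Z(x)=\sum_hx^{|h|}W(h)=\frac1{\det(\mathbf 1-x\mathbf B^\dagger\mathbf B)}, \tag{11}
$$

with $|h|=\sum_jh_j$. Make the following three draws.

1. Draw $h$ with probability $\mathrm{pr}(h)=b^{-|h|}W(h)/Z(1/b)$. To do so, draw a complex Gaussian vector $z$ with covariance $(\mathbf 1-\mathbf B^\dagger\mathbf B/b)^{-1}$, and then independent Poisson variables $h_j$ with means $\lambda_j/b$.
2. Independently draw $m\ge0$ with probability $\mathrm{pr}(m)=\frac59(\frac49)^m$.
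3. If $m\ge1$, give each block an independent uniform color from $\{1,\dots,m\}$.

With the convention $0^0=1$, form the polynomial

$$
X=\frac{m^m}{m!\,\mathrm{pr}(m)\,\mathrm{pr}(h)}\prod_j\frac{y_j^{2h_j}}{(2h_j)!}\;\prod_{c=1}^m\mathcal Q_c,\qquad
\mathcal Q_c=\sum_{j\text{ of color }c}\frac{y_j}{2h_j+1}. \tag{12}
$$

Appendix B proves that, for $s=21/20$,

$$
\mathbb EX=e^{z^\intercal\mathbf Bz/2},\qquad \mathbb E\|X\|_s^2\le\tfrac95\,Z(7)\,Z(1/b)\,Z(2.7b). \tag{13}
$$

Draw $\zeta$ independently of $X$ and set $\Xi=\mathcal A\,\hat V\hat D(\mathbf U\zeta)[p_\zeta X]$. Inequality (A1) below gives $\|p_\zeta f\|\le21^{d/2}\|p_\zeta\|\,\|f\|_s$ for every $f$. Equations (5) and (13) therefore imply

$$
\mathbb E\,\Xi=\Psi,\qquad \mathbb E\|\Xi\|^2\le\mathcal V:=C(1+\Lambda)^{2d}e^RZ(7)Z(1/b)Z(2.7b). \tag{14}
$$

Let $\tilde\Psi$ be the average of $\lceil\mathcal V/\varepsilon^2\rceil$ independent copies of $\Xi$. Its mean squared error is at most $\varepsilon^2$, as required in (a).

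### B. Integral calculation

For a block-product state $\phi$, the functional $\mathcal L(f)=\langle\phi|\hat V\hat D(\mathbf U\zeta)|f\rangle$ factorizes over the blocks. Expand $p_\zeta$ and the powers $y_j^{2h_j}$, and absorb the resulting monomial in $z$ into $\mathcal L$, which still factorizes. What remains are integrals of the form $\mathcal L(\ell^\gamma\prod_c\mathcal Q_c)$, where $\gamma$ is a multi-index on the modes with block sums $2h_j$.

Write $\mathcal Q_c=z^\intercal\mathbf M_cz$, where $\mathbf M_c$ has nonzero rows only in blocks of color $c$. Suppose first that $\mathcal L(1)=1$, and let $\mathcal K(w)=\ln\mathcal L(e^{w\cdot z})$ as a formal power series. Introduce formal variables $\xi_c$ and $\eta_i$, and put $\mathbf M=\sum_c\xi_c\mathbf M_c$. The working equation is

$$
\mathcal L\Big(\ell^\gamma\prod_c\mathcal Q_c\Big)=\gamma!\,[\eta^\gamma\xi_1\cdots\xi_m]\;\frac{e^{\mathcal K(w)}}{\det(\mathbf 1-\mathbf M^\intercal\mathcal K''(w))},\qquad
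w=\tfrac12\mathbf B\eta+\mathbf M^\intercal\mathcal K'(w). \tag{15}
$$

Square brackets extract a coefficient, and $\mathcal K'$ and $\mathcal K''$ are the gradient and the Hessian. The expression has the form of the Lagrange–Good inversion formula [24]. It is exact here because different colors occupy disjoint blocks.

Appendix C derives Eq. (15) and removes the normalization assumption. It also shows that one overlap $\langle\phi|\Xi\rangle$ costs at most

$$
Cn^{d+4}\,2.2^m\,(3.3b^2)^{|h|} \tag{16}
$$

operations, whatever $\phi$ is. The expectation of this bound is $25Cn^{d+4}Z(3.3b)/Z(1/b)$.

For $0\le x\le7b$, Eq. (4) gives $x\|\mathbf B\|^2\le1/28$ and hence $\ln Z(x)\le\frac{56}{27}x\Lambda_{\rm w}$. Since $7+2.7b+3.3b\le13b$,

$$
e^RZ(7)Z(2.7b)Z(3.3b)\le e^{28b\Lambda_{\rm s}+27b\Lambda_{\rm w}}\le F^{-28b}.
$$

Multiply the expected cost per term by the number of terms and use $(1+\Lambda)^{2d}\le CF^{-2}$. This gives Eq. (6) and completes part (a).

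## IV. Sampling Method

### A. Block-by-block sampling

We follow Refs. [10,11,22] and replace an easily sampled measurement by photon counting, one block at a time. Construct $\tilde\Psi$ with error parameter $\varepsilon/4$, and proceed as follows.

1. Draw coherent-state outcomes $(\beta_1,\beta_2,\dots)$ for all blocks from the Husimi distribution of the exact state $\Psi$. Appendix D does this with $O(n^{2d+2})$ expected operations.
2. For $j=1,2,\dots$, discard $\beta_j$ and draw the occupation pattern $v_j$ of block $j$, with entries at most $v_{\max}$. Its probability is proportional to

$$
|\langle v_1,\dots,v_{j-1},v_j,\beta_{j+1},\dots|\tilde\Psi\rangle|^2 . \tag{17}
$$

If all these weights vanish, the output is arbitrary. The procedure needs at most $n(v_{\max}+1)^b$ overlaps, and the one-block integrals are tabulated only once. This gives Eq. (8).

To bound the error, fix $\tilde\Psi$ and put $\delta=\|\tilde\Psi-\Psi\|$. We may assume $\delta<1$. The trace distance between $\Psi$ and the normalized $\tilde\Psi$ is the distance from $\Psi$ to the span of $\tilde\Psi$, so it is at most $\delta$.

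Consider an ideal chain that starts from the Husimi distribution of the normalized $\tilde\Psi$ and uses no cutoff. Coherent states and Fock states both resolve the identity on block $j$. Integrating over $\beta_j$ therefore gives the same marginal as summing Eq. (17) over $v_j$. By induction, the ideal chain ends in the Fock distribution of the normalized $\tilde\Psi$, which is within $\delta$ of the target.

Starting from $\Psi$ instead changes the output by at most $\delta$. A restricted draw can be realized by repeating the unrestricted draw until it lies within the cutoff. The cutoff thus matters only if the ideal chain outputs some quantum number above $v_{\max}$. By Appendix D, this has probability at most $\varepsilon/4+\delta$.

The total error is at most $3\delta+\varepsilon/4$. Averaging over $\tilde\Psi$, with $\mathbb E\delta\le\varepsilon/4$, proves part (b). Independent samples are obtained by redrawing $\tilde\Psi$.

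The argument uses only the completeness of the final basis in each block. It therefore also covers final-state potentials that are anharmonic within blocks, provided that the one-block integrals and an adequate level cutoff are supplied.

### B. Final-level distribution at finite temperature

If only the final quantum numbers are required, temperature can be removed from $F$ altogether. First measure the ancillas in the coherent-state basis, using step 1. This does not change the marginal distribution on the physical modes.

The conditional state is proportional to $\hat U_{\rm Dok}\hat\mu\,|\alpha\rangle$ for a coherent state $|\alpha\rangle$. Its Gaussian factor has the covariance matrix of the 0 K problem. We can therefore run the sampler on it with the 0 K fidelity, with $b=1$ for the parallel-mode reference, and with the cutoff of the thermal problem. The cutoff errors average to the unconditional one, which is at most $\varepsilon/4$. Temperature then enters Eq. (8) only through $v_{\max}$.

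## V. Select Application Results

### A. Cost in terms of molecular parameters

Take as reference the transition with $\mathbf S$ replaced by a block-diagonal orthogonal matrix $\mathbf S_0$, each ancilla belonging to the block of its mode. Put

$$
\mathbf O=\mathbf S_0^\intercal\mathbf S,\qquad \vartheta_i=\coth\frac{\hbar\omega_i}{2k_{\rm B}T_i},\qquad \boldsymbol\Omega_\pm=\mathrm{diag}(\omega_i\vartheta_i^{\pm1}).
$$

Appendix E shows that

$$
F=\frac{\det(4\boldsymbol\Omega_-)}{\det[(\mathbf 1+\mathbf O)^\intercal\boldsymbol\Omega_-(\mathbf 1+\mathbf O)+(\mathbf 1-\mathbf O)^\intercal\boldsymbol\Omega_+(\mathbf 1-\mathbf O)]}. \tag{18}
$$

Neither $\Delta$, nor the final frequencies, nor the HT coefficients appear. If $\mathbf O=e^{\mathbf A}$ with real antisymmetric $\mathbf A$, then

$$
\ln\frac1F\le\sum_{i<l}A_{il}^2\left[\vartheta_i\vartheta_l\frac{(\omega_i-\omega_l)^2}{4\omega_i\omega_l}+\frac{\vartheta_i\vartheta_l-1}{2}\right]. \tag{19}
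$$

For polynomially bounded occupations, the method runs in polynomial time whenever this sum is $O(\log N)$. At 0 K the second term vanishes, so mixing among nearly degenerate modes contributes little. At finite temperature, two determinants suffice to obtain the cost bound in advance.

For lossless GBS with displacements, take the coherent state with the same mean as the reference. With $\nu=\sum_i\sinh^2r_i$ squeezed photons, $F\ge e^{-\nu/2}$. The cost is thus $e^{15\nu}\,\mathrm{poly}(N,\bar v,1/\varepsilon)$ for every interferometer.

### B. A family beyond line lists and matrix product states

Let $N$ be a power of two, and let $\mathbf H$ be the symmetric orthogonal Hadamard matrix with entries $\pm N^{-1/2}$. Consider

$$
G\propto\hat V\,e^{\tanh(r)\,z^\intercal\mathbf Hz/2},\qquad \sinh^2r=\frac{\ln N}{N}. \tag{20}
$$

On every mode, $\hat V$ applies a fixed shift and frequency change whose one-mode Franck–Condon factors from the ground level are all at most $1-\kappa$, with $\kappa>0$. Any nontrivial shift or frequency change qualifies. The wavefunction is a real positive Gaussian, so it describes a harmonic transition at 0 K.

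Here $F=(\cosh r)^{-N}\ge N^{-1/2}$, and the present method is polynomial. In contrast, Appendix F proves the following for large $N$.

1. Every list containing half of the intensity has $e^{\Omega(N)}$ lines. This excludes every prescreening or selection rule, as well as sparse recovery.
2. More than 90% of the intensity lies in lines with at least $\kappa N/2$ excited modes. The cost bounds of the exact samplers [10,11] are therefore exponential.
3. For every ordering of the modes, an MPS with fidelity at least $1/2$ has bond dimension at least $\frac14(N/\ln N)^{(\ln N)/8}$.

### C. Limits of the scaling

Ordinary GBS with $K$ equal squeezers has $F=(\cosh r)^{-K}$. Replacing $F^{-O(1)}$ by $F^{-o(1)}$ would thus give a subexponential simulation for arbitrary interferometers, and we know of no such algorithm.

The dependence on $\varepsilon$ in part (a) cannot be made polylogarithmic unless #P-hard problems have efficient randomized algorithms. To see this, let $\mathbf J$ be the adjacency matrix of a graph on $n\ge2$ vertices. The state proportional to $\exp(z^\intercal\mathbf Jz/2n^2)$ has fidelity $F\ge1-n^{-2}$ with the vacuum. Its amplitude on $|1,\dots,1\rangle$ is $F^{1/2}n^{-n}\,\mathrm{haf}\,\mathbf J$. Taking $\varepsilon=n^{-n}/10$ would therefore count perfect matchings, which is #P-hard [25].

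## VI. Conclusion and Outlook

State-resolved vibronic distributions, with HT terms of any fixed order and at finite temperature, can be evaluated and sampled at a cost polynomial in $1/F$. This replaces the combinatorial dependence on the number of excited modes in Ref. [5] by a dependence on the Duschinsky rotation, weighted as in Eq. (19). Large displacements, frequency changes or mode counts cannot by themselves produce a superpolynomial advantage for a vibronic sampler. Such an advantage requires $F$ to be superpolynomially small.

The error guarantees are probabilistic, whereas prescreening bounds are deterministic. The exponent $30b$ is a worst-case value that has not been optimized. The method has not been implemented and rounding errors have not been analyzed, so no speed-up is claimed for a particular molecule such as coronene. Smaller constants and a stable implementation of Eq. (15) are the natural next steps.

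## Appendix A: Norm inequality and dipole polynomial

Let $f(x,z)$ be a function of two groups of $n$ variables, and let $1/s_1+1/s_2=1/s$. Then

$$
\|f(z,z)\|_s\le\|f(\sqrt{s_1}\,x,\sqrt{s_2}\,z)\|. \tag{A1}
$$

Indeed, the function on the left is obtained by restricting the one on the right to the isometrically embedded subspace $(\sqrt{s/s_1}\,z,\sqrt{s/s_2}\,z)$. A unitary change of variables preserves the norm, and setting variables to zero only removes orthogonal monomials.

In particular, $\|f_1f_2\|\le\|f_1\|_{s_1}\|f_2\|_{s_2}$ when $1/s_1+1/s_2=1$. This is a form of holomorphic hypercontractivity [26]. Section III A uses it with $(s_1,s_2)=(21,21/20)$.

Conjugation by a Gaussian unitary preserves the degree of a polynomial in the ladder operators. Hence $\Psi=\hat V\hat R(\mathbf U)\hat S(r)\,q$, where $q(z)$ is a polynomial of degree at most $d$ and $\|q\|=1$. Its norm before normalization supplies $\mathcal N_\rho$. The one-mode factorization

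$$
\hat S(r)=e^{t\hat a^{\dagger2}/2}(\operatorname{sech}r)^{\hat a^\dagger\hat a+1/2}e^{-t\hat a^2/2}
$$

gives $\hat S(r)q=p(\hat a^\dagger)\hat S(r)|0\rangle$, where

$$
p(z)=\tilde q(\operatorname{sech}(r)\,z),\qquad \tilde q=e^{-\sum_it_i\partial_i^2/2}q .
$$

These polynomials are computed by linear substitutions in $O(n^{d+3})$ operations.

For a strong squeezer, let $\zeta_i$ be a centered real Gaussian variable with variance $(e^{2r_i}-1)/2$. For a weak squeezer, set $\zeta_i=0$. Direct integration in the strong case gives

$$
e^{r_i/2}\,\mathbb E\,e^{-\zeta_i^2/2+\zeta_iz_i}=(\operatorname{sech}r_i)^{1/2}e^{t_iz_i^2/2}.
$$

In other words, $\hat S(r_i)|0\rangle=e^{r_i/2}\,\mathbb E\hat D(\zeta_i)|0\rangle$. Now use $p(\hat a^\dagger)\hat D(\zeta)=\hat D(\zeta)p(\hat a^\dagger+\zeta)$ and apply $\hat R(\mathbf U)$. This yields the identity in Eq. (5), with

$$
p_\zeta(z)=p(\mathbf U^\intercal z+\zeta),\qquad \mathcal A^2=e^{R-\Lambda_{\rm w}}.
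$$

It remains to bound the norm. On polynomials of degree at most $d$, the Cauchy–Schwarz inequality gives

$$
\Big\|\sum_it_i\partial_i^2f\Big\|\le d\,|t|\,\|f\|,\qquad \|\zeta'\cdot\partial f\|\le\sqrt d\,|\zeta'|\,\|f\|.
$$

Since $|t|^2\le2\Lambda$, the first bound gives $\|\tilde q\|^2\le C(1+\Lambda)^{d/2}$. Scaling variables by $\operatorname{sech}r_i\le1$ cannot increase a norm. The second bound therefore gives $\|p_\zeta\|\le C(1+|\zeta'|)^d\|\tilde q\|$ for $\zeta_i'=\zeta_i\operatorname{sech}r_i$.

Each nonzero $\zeta_i'$ has variance $t_i(1+t_i)\le2$, and there are at most $2(14b)^2\Lambda$ of them. Thus $\mathbb E(1+|\zeta'|)^{2d}\le C(1+\Lambda)^d$, which completes the proof of Eq. (5).

## Appendix B: Derivation of the second-moment bound

Let $Y_j(x,z)=\sum_{i\in j}x_i(\mathbf Bz)_i$, so that $y_j=Y_j(z,z)/2$. For multi-indices $g$ on the blocks, the polynomials $Y^g/g!$ have distinct block degrees in $x$ and are therefore orthogonal. Integrating over $x$ shows that their squared norms are $W(g)$. Inequality (A1) with $s_1=s_2=2s$ gives

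$$
\Big\|\sum_ga_g\frac{y^g}{g!}\Big\|_s^2\le\sum_g|a_g|^2s^{2|g|}W(g). \tag{B1}
$$

Terms with $W(g)=0$ vanish identically and are ignored. For the others, write uniquely $g=2h+1_I$, where $1_I$ is the indicator of a set $I$ of blocks. Then $W(h)>0$ as well.

The term $y^g/g!$ occurs in Eq. (12) exactly when $h$ is drawn, $m=|I|$, and the blocks in $I$ receive distinct colors. This event has probability $\mathrm{pr}(h)\,\mathrm{pr}(m)\,m!/m^m$, and the coefficient $a_g$ is then its reciprocal. Consequently,

$$
\mathbb Ea_g=1,\qquad \mathbb Ea_g^2\le\frac95\,\frac{(9e/4)^{|I|}}{\mathrm{pr}(h)} .
$$

Since $9es^2/4<7$, Eq. (B1) yields

$$
\mathbb E\|X\|_s^2\le\frac95\sum_h\frac{s^{4|h|}}{\mathrm{pr}(h)}\sum_I7^{|I|}W(2h+1_I). \tag{B2}
$$

Using $(2h_j)!\ge2^{h_j}h_j!^2$ and $1+x\le e^x$, the inner sum satisfies

$$
\Big\langle\prod_j\frac{\lambda_j^{2h_j}}{(2h_j)!}\Big(1+\frac{7\lambda_j}{2h_j+1}\Big)\Big\rangle
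\le2^{-|h|}\Big\langle e^{7|\mathbf Bz|^2}\Big(\frac{\lambda^h}{h!}\Big)^2\Big\rangle . \tag{B3}
$$

By the multinomial theorem, $\lambda^h/h!=\sum_u|f_u|^2$ with $f_u=(\mathbf Bz)^u/\sqrt{u!}$, where $u$ has block sums $h$. Each $f_u$ is homogeneous of degree $|h|$, and $\sum_u\|f_u\|^2=W(h)$. Inequality (A1) with $s_1=s_2=2$ gives

$$
\|f_uf_{u'}\|^2\le4^{|h|}\|f_u\|^2\|f_{u'}\|^2 .
$$

The exponential weight in Eq. (B3) is removed by the substitution $z\to\mathbf Tz$, with $\mathbf T=(\mathbf 1-7\mathbf B^\dagger\mathbf B)^{-1/2}$ and $\|\mathbf T\|^2\le28/27$. For a homogeneous polynomial $f$ of degree $2|h|$,

$$
\langle e^{7|\mathbf Bz|^2}|f|^2\rangle=Z(7)\|f(\mathbf Tz)\|^2\le Z(7)(28/27)^{2|h|}\|f\|^2 .
$$

Apply this to $f=f_uf_{u'}$ and sum over $u$ and $u'$ to obtain

$$
\sum_I7^{|I|}W(2h+1_I)\le Z(7)\,\big[2(28/27)^2\big]^{|h|}\,W(h)^2 . \tag{B4}
$$

One factor $W(h)$ cancels against $\mathrm{pr}(h)$ in Eq. (B2). Since $2s^4(28/27)^2<2.7$, the remaining sum is at most $Z(2.7b)$. This is the bound in Eq. (13).

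The same calculation shows that the random sequence $(a_g)$ has a finite second moment in the weighted sequence space of Eq. (B1). Its mean may therefore be taken term by term, which gives $\mathbb EX=\sum_gy^g/g!=e^{z^\intercal\mathbf Bz/2}$.

## Appendix C: Derivation and cost of the integral formula

### 1. Diagram expansion

Initially give each linear factor in $\ell^\gamma$ its own formal variable. Call the first $z$ in $\mathcal Q_c=z^\intercal\mathbf M_cz$ its *tail* and the second its *head*. A linear factor has only a head.

The moment–cumulant formula expresses the integral as a sum over partitions of all heads and tails. Each part contributes a derivative of $\mathcal K$ at zero. Because $\mathcal K$ is a sum over blocks, this derivative vanishes unless all its indices lie in one block. Different tails lie in different blocks, so **each part contains at most one tail**.

Regard the parts as vertices, and draw for each $\mathcal Q_c$ an edge from its tail to its head. Every vertex has at most one outgoing edge. Each connected component is therefore either a tree directed toward a root without a tail, or a single directed cycle with trees attached. Cycles of length one are allowed.

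Now work modulo the squares of all formal variables. Products of series then enumerate disjoint sets of factors, and the factorials in Taylor's formula remove orderings.

Define a *branch* recursively. It is either a linear factor, or a factor $\mathcal Q_c$ together with the vertex containing its tail and all branches whose heads lie in that vertex. Let $w_l$ be the total weight of branches whose free head has index $l$. A vertex with tail index $i$ and any number of incoming branches contributes $\mathcal K'_i(w)$. This gives the fixed-point equation in Eq. (15).

Tree components have total weight $\mathcal K(w)$. A vertex on a cycle has one tail and one distinguished head, and contributes $\mathcal K''(w)$. Cyclic components thus have total weight

$$
\sum_{l\ge1}\frac1l\,\mathrm{tr}\,(\mathbf M^\intercal\mathcal K'')^l=-\ln\det(\mathbf 1-\mathbf M^\intercal\mathcal K'').
$$

Exponentiating the sum of both weights enumerates all collections of components. The desired integral is the coefficient containing every formal variable once. Variables of identical linear factors enter only through their sum $\eta_i$, so this coefficient is $\gamma!$ times that of $\eta^\gamma\xi_1\cdots\xi_m$. This proves Eq. (15).

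### 2. Operation count

Put $k=m+2|h|$. For numerical values of $(\xi,\eta)$, scale both by a formal variable $\tau$ and expand the quotient in Eq. (15) through order $\tau^k$. The series $w$ follows from $k$ fixed-point iterations. The determinant follows by elimination, since its pivots have constant term one. Each block contributes a series in at most $b$ variables, so the total cost is $n^3(k+2)^{O(b)}$.

The coefficient of $\tau^k$ is homogeneous of degree $k$ in $(\xi,\eta)$. Extract the required monomial by a discrete Fourier transform, using roots of unity of order $2$ for $\xi_c$ and of order $\gamma_i+1$ for $\eta_i$. Any aliased exponent would be componentwise at least the required one and have the same total degree. There is thus no aliasing.

This takes $2^m\prod_i(\gamma_i+1)$ evaluations. Summing over $\gamma$ gives

$$
\sum_\gamma\prod_i(\gamma_i+1)\le\prod_j\binom{2h_j+2b-1}{2h_j}\le[b(2b+1)]^{|h|}\le(3b^2)^{|h|}.
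$$

The middle step holds because each monomial of degree $2h_j$ in $2b$ variables is a product of $h_j$ quadratic monomials.

To remove the assumption $\mathcal L(1)=1$, replace each block functional $\mathcal L_j(f)$ by $\mathcal L_j(f)+xf(0)$. The integral becomes a polynomial of degree at most $n$ in $x$. Evaluate it at $n+1$ points where all $\mathcal L_j(1)+x$ are nonzero, normalize each block there, and interpolate to $x=0$.

There are $O(n^d)$ monomials in $p_\zeta$, and $(k+2)^{O(b)}\le C\,1.1^{m+|h|}$. Together these counts give Eq. (16).

The weight $W(h)$ needed in Eq. (12) is the coefficient of $x^h$ in $1/\det(\mathbf 1-\mathbf B^\dagger\mathbf X\mathbf B)$, where $\mathbf X$ is diagonal and equals $x_j$ on block $j$. The same extraction finds it with at most $2^{|h|}$ evaluations, which is within the bound (16).

### 3. One-block integrals

Let $\Phi_j(x,z)$ be the generating function of $\langle v|\hat V_j|u\rangle$ in the monomials $x^vz^u/\sqrt{v!u!}$. It is the exponential of a quadratic polynomial, and we fix its overall phase once. The generating function for $\hat V_j\hat D(\alpha)$ is

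$$
e^{-|\alpha|^2/2-\alpha^*\cdot z}\,\Phi_j(x,z+\alpha),
$$

so relative phases between the copies of $\Xi$ are unambiguous.

Differentiation gives the usual Franck–Condon recurrences. They tabulate all required integrals in $(v_{\max}+1)^b(k+2)^{O(b)}$ operations per block. For a coherent-state outcome $\beta$, set $x=\beta^*$ and multiply by $e^{-|\beta|^2/2}$.

## Appendix D: Husimi sampling and level cutoff

Write $\Psi=\hat U_Gq$ with $\hat U_G=\hat V\hat R(\mathbf U)\hat S(r)$. Let $\hat\sigma$ be the product thermal state with Boltzmann ratio $1/(n+1)$ in each mode. On states with at most $d$ quanta, its eigenvalues are at least $e^{-1}(n+1)^{-d}$. Hence

$$
|\Psi\rangle\langle\Psi|\le e(n+1)^d\,\hat\sigma_G,\qquad \hat\sigma_G=\hat U_G\hat\sigma\hat U_G^\dagger . \tag{D1}
$$

The Husimi density of $\hat\sigma_G$ is Gaussian. That of $\Psi$ is a Gaussian times the squared modulus of an explicit polynomial of degree at most $d$. Rejection sampling based on Eq. (D1) therefore needs $e(n+1)^d$ trials on average, each costing $O(n^d+n^2)$.

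The state $\hat\sigma_G$ has the mean of $G$ and $1+2/n\le3$ times its covariance matrix. Its Husimi variable for any one mode thus obeys $\mathbb E|\beta|^2\le3(\bar v+1)$.

Take $x=1/[12(\bar v+1)]$. Integrating along the two principal axes of this Gaussian variable gives

$$
\mathbb Ee^{x|\beta|^2}\le e^{2x\,\mathbb E|\beta|^2}\le e^{1/2}.
$$

For the occupation $v_i$ of that mode, the same expectation equals $\mathbb E(1-x)^{-v_i-1}$, which is at least $\mathbb Ee^{xv_i}$. Markov's inequality, a union bound and Eq. (D1) now give

$$
\Pr\nolimits_\Psi\big[\max_iv_i>v_{\max}\big]\le5(n+1)^{d+1}e^{-xv_{\max}}\le\varepsilon/4 .
$$

## Appendix E: Fidelity of the Duschinsky rotation

In the overlap (2), the shift and the final-state frequency scaling cancel. What remains is the rotation of the initial coordinates by $\mathbf O$, so $F=|\int\varrho(Q,\mathbf OQ)\,dQ|^2$. With $\hbar=1$, the thermal kernel is

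$$
\varrho(Q,\tilde Q)=\det(\boldsymbol\Omega_-/\pi)^{1/2}\exp\Big[-\tfrac14(Q+\tilde Q)^\intercal\boldsymbol\Omega_-(Q+\tilde Q)-\tfrac14(Q-\tilde Q)^\intercal\boldsymbol\Omega_+(Q-\tilde Q)\Big].
$$

Gaussian integration gives Eq. (18).

For Eq. (19), write the purified wavefunction as $\exp(-x^\intercal\boldsymbol\Gamma x/2)$, where $x$ comprises the physical and ancillary coordinates. For each mode–ancilla pair,

$$
\boldsymbol\Gamma_i=\omega_i\begin{pmatrix}\vartheta_i&-\sqrt{\vartheta_i^2-1}\\-\sqrt{\vartheta_i^2-1}&\vartheta_i\end{pmatrix}.
$$

Put $\tilde{\mathbf A}=\mathbf A\oplus\mathbf 0$ and $\boldsymbol\Gamma(\tau)=e^{\tau\tilde{\mathbf A}}\boldsymbol\Gamma e^{-\tau\tilde{\mathbf A}}$. The eigenvalues of $\boldsymbol\Gamma^{-1}\boldsymbol\Gamma(1)$ are $e^{2r_i}$ or $e^{-2r_i}$.

In the metric $\mathrm{tr}(\boldsymbol\Gamma^{-1}d\boldsymbol\Gamma)^2$, the distance between two positive matrices is the Euclidean norm of the logarithms of their relative eigenvalues [27]. This distance is at most the length of the path $\boldsymbol\Gamma(\tau)$, whose speed is constant. Therefore

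$$
4\sum_ir_i^2\le\mathrm{tr}\big(\boldsymbol\Gamma^{-1}[\tilde{\mathbf A},\boldsymbol\Gamma]\big)^2
=\sum_{i<l}A_{il}^2\Big[2\vartheta_i\vartheta_l\Big(\frac{\omega_i}{\omega_l}+\frac{\omega_l}{\omega_i}\Big)-4\Big].
$$

Equation (19) follows from $\Lambda\le\frac12\sum_ir_i^2$.

## Appendix F: Lower bounds for the family of Eq. (20)

The state $\hat V^\dagger G$ has $\ln N$ quanta on average. By Markov's inequality, its component with more than $k=\lceil16\ln N\rceil$ quanta has norm at most $1/4$. For the projector $\hat\Pi$ onto any set of lines, the Cauchy–Schwarz inequality then gives

$$
\|\hat\Pi G\|\le\frac14+\Big(\sum_{|u|\le k}\|\hat\Pi\hat V|u\rangle\|^2\Big)^{1/2}. \tag{F1}
$$

The sum has at most $(N+1)^k=e^{O(\ln^2N)}$ terms. In each product state $\hat V|u\rangle$, at least $N-k$ modes start from their ground level.

A single line thus has weight at most $(1-\kappa)^{N-k}$ in each term, which proves statement 1. Each of these $N-k$ modes is also excited independently with probability at least $\kappa$. By Hoeffding's inequality, the lines with fewer than $\kappa N/2$ excited modes have weight $e^{-\Omega(N)}$ in each term. Their weight in $G$ is therefore at most $1/16+o(1)$, which proves statement 2.

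For statement 3, cut the modes into any two halves and remove the local unitary $\hat V$. In vacuum units, the position and momentum covariances are $\cosh(2r)\mathbf 1\pm\sinh(2r)\mathbf H$. Let $\sigma_i\le1$ be the singular values of the block of $\mathbf H$ across the cut. They satisfy $\sum_i\sigma_i^2=N/4$.

Since $\mathbf H^2=\mathbf 1$, the squared symplectic eigenvalues of either half are $1+\sigma_i^2\sinh^2(2r)$. With $\nu_0=\ln N/N$, the corresponding thermal occupations obey

$$
\nu_i(\nu_i+1)=\sigma_i^2\nu_0(\nu_0+1),\qquad\text{so that}\qquad \sigma_i^2\nu_0\le\nu_i\le\nu_0 .
$$

The Schmidt weights are $\prod_i\nu_i^{u_i}/(1+\nu_i)^{u_i+1}\le\nu_0^{|u|}$. Under these weights, $|u|$ has mean at least $(\ln N)/4$ and variance at most twice its mean. By Chebyshev's inequality, $|u|\ge(\ln N)/8$ with probability $1-o(1)$.

Any $\chi$ Schmidt weights thus sum to at most $o(1)+\chi\nu_0^{(\ln N)/8}$. This bounds the fidelity of every state of Schmidt rank $\chi$ and proves statement 3.
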